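\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}
\def\HH{\mathrm H}
\def\link{\ell\mathrm k}
\def\tr{\mathrm{tr}}
\def\e{\varepsilon}

\title{Rank-one perturbations and Hopf plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plumbing a growing chain of Hopf bands onto a fiber surface produces a
sequence of fibered links. Hironaka proved that their Alexander polynomials,
multiplied by $t+1$, have the form $t^nP\pm P_*$ studied by Salem and Boyd.
We give a short proof that uses no skein relation or three-term recurrence.
Linear interpolation recovers the Alexander polynomial of a single fiber
from $P$, and a column operation shows that each plumbing multiplies $P$
by~$t$.
\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a fibered link with $r$ components and fiber surface
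$\Sigma$. Its {\it Alexander polynomial} $\Delta_{(K,\Sigma)}(t)$ is the
characteristic polynomial of the action of the monodromy on
$\HH_1(\Sigma;\Z)$. For a polynomial $f$ of degree $d$, write
$f_*(t)=t^df(1/t)$. Note that $(tf)_*=f_*$.

Fix a properly embedded path $\tau$ on $\Sigma$ and a sign $\e=\pm1$. Plumb a
Hopf band of sign $\e$ along $\tau$, a second one across the first, a third
across the second, and so on. Let $(K_n,\Sigma_n)$ be the fibered link reached
after $n-1$ steps, so that $\Sigma_1=\Sigma$, and let $\Delta_n$ be its
Alexander polynomial. Two consecutive bands form the fiber of a trefoil, so
{\it iterated trefoil plumbing} runs through every second term of this
sequence.

The purpose of this paper is to simplify the proof of the main theorem of
\cite{Hironaka}.

\begin{theorem}[Hironaka]\label{main-theorem}
There are monic integer polynomials $P$ and $Q=tP$, determined by $\Sigma$,
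$\tau$ and $\e$, such that the terms of odd and even index are
\[
\Delta_{2m+1}(t)=\frac{t^{2m}Q(t)-(-1)^rQ_*(t)}{t+1},
\qquad
\Delta_{2m}(t)=\frac{t^{2m}P(t)+(-1)^rP_*(t)}{t+1}.
\]
\end{theorem}

In \cite[Theorem 1]{Hironaka} the sign in front of $(-1)^r$ is written $\pm$.
It is governed by the parity of the index, as above, and not by the sign of
the bands (see Section~\ref{example-section}). Numerators of this shape go
back to Salem \cite{Salem} and Boyd \cite{Boyd}, and Hironaka uses their work
to study the large roots and the Mahler measure of $\Delta_n$.

The earlier arguments known to us all solve a three-term recurrence, which in
this setting is $\Delta_{n+1}=(t-1)\Delta_n+t\Delta_{n-1}$. Hironaka cuts
$\Sigma$ along $\tau$, expresses $P$ and $P_*$ through the cut surface in three
lemmas, checks two initial cases, and then applies the recurrence. Silver,
Stoimenow and Williams \cite[Lemma 3.1]{SSW} derive the recurrence from the
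skein relation, for twists on two parallel strands of any link, and solve it
with a generating function. To reach Hironaka's formula from theirs, one still
has to normalize the polynomials and identify the two coefficients of the
solution with $P$ and $P_*$. McKee and Smyth \cite[Section 4]{MS} solve the
analogous recurrence for a graph with a growing path attached.

We follow $P$, rather than the Alexander polynomial, through the plumbings.
Hironaka defines $P$ for every fiber surface with a path, by a rank-one
perturbation of the monodromy, so each $\Sigma_n$ has a polynomial of its own.
Two observations then suffice:
\begin{description}
\item{(i)} on any fiber, $(t+1)\Delta_{(K,\Sigma)}=tP+(-1)^{\deg P}P_*$; and
\item{(ii)} one plumbing replaces $P$ by $tP$.
\end{description}
Each takes a few lines. There is no recurrence to derive or solve, no cut
surface, and no special choice of basis on $\Sigma$. In particular, paths that
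separate $\Sigma$, or whose cut surface has a singular Seifert matrix, need no
separate treatment.

The definition of $P$ and the block form of the Seifert matrix of a plumbing
are taken from \cite{Hironaka}, and (i) is the first initial case there. The
direct proof of (i) below rests on the classical fact that a determinant is an
affine function along a rank-one direction. A similar relation between
rank-one perturbations and polynomials of the shape (i) is familiar for
paraorthogonal polynomials \cite{Simon}. The simplification lies in proving
(ii) first, so that this one initial case becomes the whole theorem.

Section~\ref{plumbing-section} contains the proof, in the stronger form
\cite[Theorem 9]{Hironaka} that gives $P$ explicitly.
Section~\ref{example-section} contains three examples.

\section{Chains of Hopf plumbings}\label{plumbing-section}

Choose loops $\sigma_1,\dots,\sigma_d$ representing any basis of
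$\HH_1(\Sigma;\Z)$. The {\it Seifert matrix} is
$S=[\link(\sigma_i^+,\sigma_j)]$, where $\sigma^+$ is $\sigma$ pushed to the
positive side of $\Sigma$. We write $|A|$ for the determinant of $A$, with the
empty determinant equal to $1$. Three standard facts will be used; see
\cite{BZ}, \cite{Rolfsen} for the first two and \cite{Stallings} for the third.
\begin{description}
\item{(a)} On a Seifert surface, $\link(a^+,b)-\link(b^+,a)$ is the algebraic
intersection number $\langle a,b\rangle$, up to a sign fixed by convention.
\item{(b)} A fiber surface is connected, and satisfies $|S|=\pm1$ and
$\Delta_{(K,\Sigma)}(t)=|tS-S^\tr|/|S|$.
\item{(c)} Plumbing a Hopf band onto a fiber surface gives a fiber surface.
\end{description}

A {\it Hopf band of sign $\e$} is an unknotted annulus $H$ whose core $c$
satisfies $\link(c^+,c)=\e$. This convention agrees with the Seifert matrices
in \cite{Hironaka}. To plumb $H$ along $\tau$, thicken a rectangular
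neighborhood $N\subset\Sigma$ of $\tau$ to a ball $B$ on one side of $\Sigma$.
Place $H$ in $B$ so that $H\cap\partial B=N$ is a segment of the band and
$c\cap N=\tau$. The surface $\Sigma'=\Sigma\cup H$ is $\Sigma$ with one
$1$-handle attached. Let $\tau'$ be the cocore of this handle, that is, a path
cutting across it. The iterated plumbings are defined by
\[
(\Sigma_1,\tau_1)=(\Sigma,\tau),\qquad
(\Sigma_{n+1},\tau_{n+1})=(\Sigma_n',\tau_n').
\]
They are fiber surfaces by (c).

Orient $\tau$, and let $v$ be the column vector with entries
$v_i=\langle\sigma_i,\tau\rangle$. Hironaka's polynomial is
\begin{equation}\label{P-equation}
P_{\Sigma,\tau}(t)=\bigl|tI-(S^\tr-\e vv^\tr)S^{-1}\bigr|
=\frac{|tS-S^\tr+\e vv^\tr|}{|S|}.
\end{equation}
Being the characteristic polynomial of an integer matrix, it is a monic
integer polynomial of degree $d$. A change of basis replaces $(S,v)$ by
$(U^\tr SU,U^\tr v)$, and reversing $\tau$ replaces $v$ by $-v$. Neither
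affects (\ref{P-equation}).

\begin{lemma}\label{interpolation-lemma}
The polynomial $P=P_{\Sigma,\tau}$ satisfies
\[
(t+1)\Delta_{(K,\Sigma)}(t)=tP(t)+(-1)^dP_*(t).
\]
\end{lemma}

\begin{proof}
Put $F(x)=|tS-S^\tr+\e x\,vv^\tr|/|S|$. Each column of this matrix is a column
of $tS-S^\tr$ plus a multiple of $xv$. When the determinant is expanded by
multilinearity, the terms that use $v$ more than once vanish. Hence $F$ has
degree at most one in $x$, and so
\[
(t+1)F(0)=tF(1)+F(-t).
\]
Here $F(0)=\Delta_{(K,\Sigma)}(t)$ and $F(1)=P(t)$. Finally, transposing and
negating the matrix gives
\[
P_*(t)=\frac{|S-tS^\tr+\e t\,vv^\tr|}{|S|}=(-1)^dF(-t).\qedhere
\]
\end{proof}

\begin{lemma}\label{shift-lemma}
One plumbing gives $P_{\Sigma',\tau'}(t)=tP_{\Sigma,\tau}(t)$.
\end{lemma}

\begin{proof}
Use the basis $\sigma_1,\dots,\sigma_d,c$ of $\HH_1(\Sigma';\Z)$. The path
$\tau'$ misses each $\sigma_i$ and crosses $c$ once, so its vector is
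$v'=\pm[0,\dots,0,1]^\tr$.

Suppose that $B$ is on the negative side of $\Sigma$. Then $\sigma_i^+$ misses
the ball $B$, which contains $c$, so $\link(\sigma_i^+,c)=0$. Since $\sigma_i$
meets $c$ only along $\tau$, (a) shows that, for a suitable orientation of
$c$, we have $\link(c^+,\sigma_i)=v_i$ for all $i$. The Seifert matrix of
$\Sigma'$ is therefore
\[
S'=\begin{bmatrix}S&0\\ v^\tr&\e\end{bmatrix},\qquad |S'|=\e|S|.
\]
Substitute this in (\ref{P-equation}), and subtract $\e v_j$ times the last
column from the $j$th column, for each $j\le d$:
\[
\e|S|\,P_{\Sigma',\tau'}
=\begin{vmatrix}tS-S^\tr&-v\\ tv^\tr&\e t\end{vmatrix}
=\begin{vmatrix}tS-S^\tr+\e vv^\tr&-v\\ 0&\e t\end{vmatrix}
=\e t\,|S|\,P_{\Sigma,\tau}.
\]
If $B$ is on the positive side, then
$S'=\left[\begin{smallmatrix}S&v\\0&\e\end{smallmatrix}\right]$ instead, and the
same operation on rows gives the same result.
\end{proof}

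The two lemmas yield the formula for any number of bands.

\begin{theorem}[Hironaka]\label{strong-theorem}
Let $P=P_{\Sigma,\tau}$. For every $n\ge1$,
\begin{equation}\label{main-equation}
\Delta_n(t)=\frac{t^nP(t)+(-1)^{r+n}P_*(t)}{t+1}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{shift-lemma}, the polynomial of $(\Sigma_n,\tau_n)$ is
$t^{n-1}P$. It has degree $d+n-1$, and $(t^{n-1}P)_*=P_*$. Thus
Lemma~\ref{interpolation-lemma}, applied to $(\Sigma_n,\tau_n)$, reads
\[
(t+1)\Delta_n(t)=t^nP(t)+(-1)^{d+n-1}P_*(t).
\]
If $\Sigma$ has genus $g$, then $d=2g+r-1$, so the sign is $(-1)^{r+n}$.
\end{proof}

Taking $n=2m+1$ and $n=2m$ in (\ref{main-equation}), and using $Q_*=P_*$,
proves Theorem~\ref{main-theorem}.

\section{Three families of examples}\label{example-section}

The examples below are not needed for the proof. They illustrate
(\ref{main-equation}) and its relation to the statements in \cite{Hironaka}.

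\medskip
\noindent{\sc Torus links.}
Let $\Sigma$ be a disk. Then $d=0$, $r=1$ and $P=1$, and for either value of
$\e$ we obtain
\[
\Delta_n(t)=\frac{t^n-(-1)^n}{t+1},
\]
the Alexander polynomial of the torus links $T(2,\pm n)$. A sequence
$t^{2m}R\pm R_*$ with $R\ne0$ determines $R$, by subtracting consecutive terms,
and hence also determines the sign. So the $\pm$ printed in the formulas of
\cite[Theorems 1 and 9]{Hironaka} cannot be read as $\e$. The computation in
Hironaka's proof of her Theorem 9 ends with exactly (\ref{main-equation}).

\medskip
\noindent{\sc Two-bridge links.}
Let $\Sigma$ be a Hopf band of sign $-1$, let $\tau$ cut across it, and take
$\e=1$. Then $S=[-1]$, $v=[1]$ and $r=2$, so $P=t-2$ and
\[
\Delta_n(t)=\frac{t^n(t-2)+(-1)^n(1-2t)}{t+1}.
\]
For $n=2$ this is $t^2-3t+1$, the polynomial of the figure-eight knot.
Lemma~\ref{shift-lemma} gives $P_{\Sigma_2,\tau_2}=t(t-2)$, in agreement with
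\cite[Section 5]{Hironaka}.

\medskip
\noindent{\sc A singular cut surface.}
When $\tau$ does not separate $\Sigma$, one can choose
$\sigma_1,\dots,\sigma_{d-1}$ to be a basis for the surface cut along $\tau$,
with Seifert matrix $S_0$, and choose $\sigma_d$ so that
$v=[0,\dots,0,1]^\tr$. Linearity in the last column turns (\ref{P-equation})
into
\[
P(t)=\Delta_{(K,\Sigma)}(t)+\e\,|S|\,|tS_0-S_0^\tr|.
\]
For nonsingular $S_0$ this is Hironaka's second expression for $P$
\cite[Lemma 7]{Hironaka}.

Contrary to \cite[Lemma 6]{Hironaka}, however, $S_0$ can be singular. Let
$\Sigma$ be the boundary connected sum of two Hopf bands of opposite signs, and
let $\tau$ cross each core once, so that $S=\mathrm{diag}(1,-1)$ and
$v=[1,1]^\tr$ in the basis of cores. The cut surface is an annulus whose core
is homologous to the difference of the two cores, so $S_0=[0]$.
Theorem~\ref{strong-theorem} applies as it stands, with $r=3$ and $P=(t-1)^2$,
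and gives
\[
\Delta_n(t)=(t-1)^2\,\frac{t^n-(-1)^n}{t+1}.
\]

\begin{thebibliography}{9}

\bibitem{Boyd}
D.~W. Boyd.
Small Salem numbers.
{\it Duke Math. J.} 44 (1977), 315--328.

\bibitem{BZ}
G.~Burde and H.~Zieschang.
{\it Knots}, second edition.
De Gruyter, Berlin, 2003.

\bibitem{Hironaka}
E.~Hironaka.
Salem-Boyd sequences and Hopf plumbing.
{\it Osaka J. Math.} 43 (2006), 497--516.
Statements and numbering are quoted from the 2005 preprint,
arXiv:math/0506602.

\bibitem{MS}
J.~McKee and C.~Smyth.
Salem numbers, Pisot numbers, Mahler measure, and graphs.
{\it Experiment. Math.} 14 (2005), 211--229.

\bibitem{Rolfsen}
D.~Rolfsen.
{\it Knots and Links}.
Publish or Perish, Berkeley, 1976.

\bibitem{Salem}
R.~Salem.
Power series with integral coefficients.
{\it Duke Math. J.} 12 (1945), 153--172.

\bibitem{SSW}
D.~S. Silver, A.~Stoimenow and S.~G. Williams.
Euclidean Mahler measure and twisted links.
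{\it Algebr. Geom. Topol.} 6 (2006), 581--602.

\bibitem{Simon}
B.~Simon.
Rank one perturbations and the zeros of paraorthogonal polynomials on the unit
circle.
{\it J. Math. Anal. Appl.} 329 (2007), 376--382.

\bibitem{Stallings}
J.~Stallings.
Constructions of fibred knots and links.
In {\it Algebraic and Geometric Topology}, Proc. Sympos. Pure Math. 32, Part 2,
Amer. Math. Soc., 1978, 55--60.

\end{thebibliography}

\end{document}
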